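# On smooth values of quartic and quintic polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be an integer polynomial of degree $d=4$ or $d=5$. We prove that there are a positive constant $c$ and infinitely many positive integers $n$ such that every prime factor of $f(n)$ is less than $c\,n^{d/2}(\log n)^{-1/2}$. This improves a theorem of Schinzel from 1967, which gives the exponents $2.236\ldots$ and $3.464\ldots$ in place of $2$ and $5/2$.

## 1. Introduction

For a non-zero integer $m$, let $P(m)$ denote its greatest prime factor, with $P(\pm1)=1$. The values of an integer polynomial are expected to be composed of small primes fairly often; see Martin [9]. Even the following weak form of this expectation is open.

**Problem 1.** *Let $f$ be a non-constant integer polynomial and let $\varepsilon>0$. Are there infinitely many positive integers $n$ with $P(f(n))<n^{\varepsilon}$?*

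The answer is positive for products of binomials, by Balog and Wooley [1], and for quadratic polynomials, by Bober, Fretwell, Martin and Wooley [2]. For an arbitrary polynomial of degree at least $4$, the best result known to us is due to Schinzel [11]; see also the introduction of [2].

**Theorem S.** *Let $f$ be an integer polynomial of degree $d\ge3$. Set $\sigma_3=\sqrt{21}/4$ and $\sigma_d=\sqrt{(d-1)^2-4}$ for $d\ge4$. For every $\varepsilon>0$, there are infinitely many positive integers $n$ with $P(f(n))<n^{\sigma_d+\varepsilon}$.*

We have written in closed form the infinite products by which these exponents are usually given. For irreducible $f$, Dartyge, Martin and Tenenbaum [6] obtained the weaker exponent $d-1+\varepsilon$ for a positive proportion of the integers $n$.

Since $\sigma_4=2.236\ldots$, $\sigma_5=3.464\ldots$, and $\sigma_d>d/2$ for every $d\ge4$, Theorem S leaves open a much more modest question.

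**Problem 2.** *Let $f$ be an integer polynomial of degree $d\ge4$. Are there infinitely many positive integers $n$ with $P(f(n))<|f(n)|^{1/2}$?*

In this note we answer Problem 2 positively for all polynomials of degree $4$ or $5$. We fall short of solving Problem 1, and we obtain no improvement of Theorem S for $d\ge6$.

## 2. Results

Our main result is the following.

**Theorem 1.** *Let $f$ be an integer polynomial of degree $d\in\{4,5\}$. There are a positive constant $c_1$ and infinitely many positive integers $n$ such that*
$$
P(f(n))<c_1\,n^{d/2}(\log n)^{-1/2}. \tag{2.1}
$$

It rests on the construction of values of $f$ that split into two factors of the same order of magnitude.

**Theorem 2.** *Let $f$ be an integer polynomial of degree $d\in\{4,5\}$, irreducible over $\mathbf Q$. There are positive constants $c_2,c_3,c_4$ such that, for every large $x$, there are at least $c_2\log x$ positive integers $n\le x$ for which $f(n)$ has a divisor $m$ with*
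$$
c_3\,n^{d/2}<m<c_4\,n^{d/2}. \tag{2.2}
$$

Schinzel's method consists in finding polynomials $g$ such that $f(g(X))$ is reducible. A quadratic $g$ with this property gives the exponent $d/2$ at once; such substitutions were studied by Granville and Pleasants [7]. However, it is shown in [2] that they do not exist for some quartic polynomials.

We replace the parabola $n=g(y)$ by a hyperbola $y^2=q(n)$, whose integer points are supplied by the units of a real quadratic field. We need $q$ to take a square value at a root of $f$, in order to get a factorization. We also need it to take a square value at some integer, in order to get a first integer point. Both conditions are met by adjoining the root $0$ to $f$ and expanding the square root of a polynomial of degree six. This is the origin of the restriction $d\le5$.

Several ingredients have appeared before.

- Approximations to the square root of a polynomial were used by Cantor [4] to multiply points on hyperelliptic Jacobians.
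- The quadratic polynomials that are squares modulo a sextic correspond to points of a Kummer surface; see [5, Chapter 16].
- A logarithmic gain from the periodicity of the powers of a unit occurs in [8] and [3], in Diophantine approximation.
- Pell equations are a familiar source of smooth values. We recall, without having been able to consult it, a preprint of Nguyen Cung and Duong Hong on the relation $f(n)\mid n!$, which lowers Schinzel's exponent for cubic and for some reducible quartic polynomials.

We do not know whether the next degree can be reached.

**Problem 3.** *Does Theorem 2 hold for $d=6$?*

Section 3 contains four lemmas. Theorem 1 is proved in Section 4 and Theorem 2 in Section 5. The constants implied by $\ll$ and $\asymp$ depend only on $f$ and on choices made once and for all in terms of $f$.

## 3. Auxiliary lemmas

We begin with a very special case of Hilbert's irreducibility theorem.

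**Lemma 1.** *Let $R\in\mathbf Q[T]$ be a polynomial that is not a square in $\mathbf Q[T]$. Every non-empty open interval contains a rational number $t$ such that $R(t)$ is not a square in $\mathbf Q$.*

*Proof.* Write $R=cR_1R_2^2$, where $c\in\mathbf Q^\times$, $R_2\in\mathbf Q[T]$, and $R_1\in\mathbf Z[T]$ is either equal to $1$ or non-constant and without multiple roots. In the first case $c$ is not a square, and any $t$ with $R_2(t)\ne0$ is suitable.

In the second case, infinitely many primes divide values of $R_1$ at integers. Choose such a prime $p$ that divides neither the numerator nor the denominator of $c$, nor the resultant of $R_1$ and $R_1'$. Let $t_0$ be an integer with $p\mid R_1(t_0)$. Since $p\nmid R_1'(t_0)$, we may assume that $p^2\nmid R_1(t_0)$, after replacing $t_0$ by $t_0+p$ if necessary.

The numbers $t=t_0+p^2r/s$, with $r,s\in\mathbf Z$ and $p\nmid s$, are dense in $\mathbf R$. For each of them with $R_2(t)\ne0$, the $p$-adic valuation of $R(t)$ is odd. ∎

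In the rest of this section, $f$ is an integer polynomial of degree $d\in\{4,5\}$, irreducible over $\mathbf Q$, with leading coefficient $a$. We fix a root $\theta$ of $f$ and set $K=\mathbf Q(\theta)$. We denote by $\mathcal O$ the ring of integers of $K$ and by $N\mathfrak a$ the norm of a non-zero ideal $\mathfrak a$ of $\mathcal O$.

**Lemma 2.** *There is a polynomial $q(X)=AX^2+2BX+C$, with $A,B,C\in\mathbf Z$, such that*

*(i) $A$ is positive and is not a square, and $\Delta=B^2-AC$ is negative;*

*(ii) $C=y_0^2$ for some positive integer $y_0$;*

*(iii) $q(\theta)=\gamma^2$ for some non-zero $\gamma$ in $K$.*

*Proof.* Set
$$
F(X)=Xf(X)\quad\text{if } d=5,\qquad F(X)=X(X-1)f(X)\quad\text{if } d=4.
$$
Then $F$ has degree $6$, leading coefficient $a$, and no multiple root. Write
$$
F(T+Z)=\sum_{i=0}^{6}F_i(T)Z^i,
$$
so that $F_0=F$, $F_1=F'$ and $\deg F_i=6-i$.

Let $t$ be a rational number with $F(t)\ne0$; in particular $t\neq0$. Consider the formal power series
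$$
\bigl(F(t+Z)/F(t)\bigr)^{1/2}=1+s_1Z+s_2Z^2+s_3Z^3+\cdots\in\mathbf Q[[Z]],
$$
and put $h_t(X)=1+s_1(X-t)+s_2(X-t)^2+s_3(X-t)^3$. The polynomial $h_t^2-F/F(t)$ has degree at most $6$ and vanishes to order at least $4$ at $t$. Hence
$$
h_t(X)^2-\frac{F(X)}{F(t)}=(X-t)^4\,q_t(X), \tag{3.1}
$$
where $q_t\in\mathbf Q[X]$ has degree at most $2$.

We first check that $q_t$ is positive definite when $t\neq0$ is small enough. Substitute $X=t(1+z)$. As $0$ is a simple root of $F$, the polynomial $F(t(1+z))/F(t)$ in $z$ tends coefficientwise to $1+z$ when $t\to0$. Therefore $h_t(t(1+z))$ tends to $1+z/2-z^2/8+z^3/16$. Since
$$
\Bigl(1+\frac z2-\frac{z^2}8+\frac{z^3}{16}\Bigr)^2-(1+z)=\frac{z^4\,(z^2-4z+20)}{256},
$$
it follows from (3.1) that $t^4q_t(t(1+z))$ tends to $(z^2-4z+20)/256$. This limit has a positive leading coefficient and a negative discriminant. So the same is true of $q_t$ for small $t\neq0$.

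We now examine the leading coefficient of $q_t$. The binomial series gives $s_3=S(t)/F(t)^3$, where
$$
S=\tfrac12F_0^2F_3-\tfrac14F_0F_1F_2+\tfrac1{16}F_1^3
$$
has degree at most $15$. Comparing the coefficients of $X^6$ in (3.1), we see that the leading coefficient of $q_t$ is
$$
s_3^2-\frac a{F(t)}=\frac{R(t)}{F(t)^6},\qquad\text{where } R=S^2-aF^5 .
$$

Assume that $R=W^2$ with $W\in\mathbf Q[T]$. Then $\deg W\le15$ and
$$
(S-W)(S+W)=aF^5 .
$$
Since $S\equiv F'^3/16 \pmod F$, the polynomial $f$ does not divide $S$, so it does not divide both factors on the left. As $f$ is irreducible, $f^5$ divides one of them. This is impossible, because both are non-zero of degree at most $15$, whereas $\deg f^5\ge20$. Thus $R$ is not a square in $\mathbf Q[T]$.

By Lemma 1, we can fix a small positive rational number $t$ such that $q_t$ is positive definite and its leading coefficient is not a square. Evaluating (3.1) at the roots $0$ and $\theta$ of $F$, we get
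$$
q_t(0)=\Bigl(\frac{h_t(0)}{t^2}\Bigr)^2,\qquad q_t(\theta)=\Bigl(\frac{h_t(\theta)}{(\theta-t)^2}\Bigr)^2 .
$$
The first number is non-zero since $q_t$ is definite, and the second is non-zero since $d>2$. We obtain $q$ by multiplying $q_t$ by the square of a suitable positive integer. ∎

We fix $q$, $y_0$ and $\gamma$ as in Lemma 2. By (i), there is a unit $\eta=u+v\sqrt A>1$ of norm $1$ in $\mathbf Z[\sqrt A]$. Since $\eta^2=(1+2Av^2)+2uv\sqrt A$, we may assume that $u\equiv1\pmod A$. Multiplication by $\eta$ then preserves the class modulo $A$ of the rational part of an element of $\mathbf Z[\sqrt A]$. Consequently, the formula
$$
An_k+B+y_k\sqrt A=(B+y_0\sqrt A)\,\eta^k,\qquad k\ge0, \tag{3.2}
$$
defines integers $n_k$ and $y_k$.

**Lemma 3.** *We have $q(n_k)=y_k^2$ for every $k\geq0$. For large $k$, the integers $n_k$ are positive and increasing, and*
$$
n_k\asymp y_k\asymp\eta^k. \tag{3.3}
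$$
*Moreover, for every positive integer $M$ there is an integer $L$ with $M\le L\ll M$ such that*
$$
n_{k+L}\equiv n_k,\qquad y_{k+L}\equiv y_k\pmod M,\qquad k\ge0. \tag{3.4}
$$

*Proof.* Taking norms in (3.2) gives $(An_k+B)^2-Ay_k^2=B^2-AC$, that is, $q(n_k)=y_k^2$. Since $\Delta<0$, the number $B+y_0\sqrt A$ is positive. The assertions for large $k$ follow on adding and subtracting (3.2) and its conjugate.

We claim that the order of $\eta$ modulo a positive integer $m$ is $\ll m$. For a prime $p$, let $o_p$ be the order of $\eta$ modulo $p$. The order modulo $p^j$ divides $p^{j-1}o_p$. If $p\nmid 2A$, then
$$
\eta^p\equiv u+\Bigl(\frac Ap\Bigr)v\sqrt A=\eta^{\pm1}\pmod p,
$$
so that $o_p$ divides $2r_p$, where $r_p=\bigl(p-(\frac Ap)\bigr)/2\le p$. For the finitely many primes dividing $2A$, put $r_p=o_p$. The order of $\eta$ modulo $m=\prod p^{j_p}$ then divides $2\prod_{p\mid m} p^{j_p-1}r_p$, which is $\ll m$. This proves the claim.

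Let $L$ be the least multiple of the order of $\eta$ modulo $AM$ that is at least $M$. Then $L\ll M$, and (3.4) follows from (3.2). ∎

Fix a positive multiple $D$ of $a$ such that $D\theta$ and $D\gamma$ belong to $\mathcal O$. Define the elements
$$
\nu_k=D(n_k-\theta),\qquad 
\tau_k^{\pm}=D\bigl(An_k\theta+B(n_k+\theta)+C\pm y_k\gamma\bigr)
$$
of $\mathcal O$, and the ideals
$$
\mathfrak a_k^{\pm}=\nu_k\mathcal O+\tau_k^{\pm}\mathcal O .
$$
The numbers $\tau_k^\pm$ are the values at $(n_k,y_k)$ of equations of the tangents to the conic $y^2=q(x)$ at the points $(\theta,\mp\gamma)$. The double contact of these lines with the conic is responsible for the next lemma.

**Lemma 4.** *For every large $k$, the integer $f(n_k)$ divides $N\mathfrak a_k^+\cdot N\mathfrak a_k^-$, and*
$$
N\mathfrak a_k^+\asymp N\mathfrak a_k^-\asymp n_k^{d/2}. \tag{3.5}
$$

*Proof.* We omit the index $k$. The polynomial identity
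$$
\bigl(AXY+B(X+Y)+C\bigr)^2-q(X)q(Y)=\Delta\,(X-Y)^2,
$$
together with $q(n)=y^2$ and $q(\theta)=\gamma^2$, gives
$$
\tau^+\tau^-=\Delta\,\nu^2 . \tag{3.6}
$$
In particular, $\tau^+$ and $\tau^-$ are non-zero. Furthermore,
$$
D(\tau^++\tau^-)-2D(A\theta+B)\,\nu=\kappa,\qquad\text{where }\kappa=2D^2\gamma^2. \tag{3.7}
$$
The number $\kappa$ is a non-zero element of $\mathcal O$ that does not depend on $k$.

Let $\mathfrak p$ be a non-zero prime ideal of $\mathcal O$. Denote by $e,e^+,e^-,w$ the $\mathfrak p$-adic valuations of $\nu,\tau^+,\tau^-,\kappa$. The valuation of $\mathfrak a^\pm$ is $b^\pm=\min\{e,e^\pm\}$. By (3.6) and (3.7),
$$
e^++e^-\ge2e,\qquad \min\{e,e^+,e^-\}\le w. \tag{3.8}
$$
The first inequality shows that $\max\{b^+,b^-\}=e$. As this holds for every $\mathfrak p$, we obtain
$$
\nu\mathcal O\mid\mathfrak a^+\mathfrak a^- . \tag{3.9}
$$

We next show that $2b^+\le e^++w$. This is clear if $b^+\le w$, since $b^+\le e^+$. If $b^+>w$, then $e$ and $e^+$ both exceed $w$, and (3.8) gives successively $e^-\le w$ and
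$$
e^+\ge2e-w\ge2b^+-w .
$$
The same argument applies with the signs exchanged. Hence $(\mathfrak a^\pm)^2$ divides $\kappa\tau^\pm\mathcal O$. By (3.3), all the conjugates of $\tau^\pm$ are $\ll n$ in modulus, and therefore
$$
N\mathfrak a^\pm\ll n^{d/2}. \tag{3.10}
$$

Finally, $N(\nu\mathcal O)=D^d|f(n)|/|a|$ is a multiple of $f(n)$ and is $\asymp n^d$. By (3.9), it divides $N\mathfrak a^+\cdot N\mathfrak a^-$. This proves the first assertion and, combined with (3.10), the lower bounds in (3.5). ∎

## 4. Proof of Theorem 1

Assume first that $f$ is irreducible over $\mathbf Q$, and keep the notation of Section 3. Let $k$ be large and set
$$
M=N(\nu_k\mathcal O)\asymp n_k^d .
$$
Let $L$ be given by Lemma 3 for this modulus, and put $\ell=k+L$. By (3.3), we have $k\ll\log M$, and thus
$$
\log n_\ell\asymp\ell\asymp M. \tag{4.1}
$$

It follows from (3.4) that $\nu_\ell\equiv\nu_k$ and $\tau_\ell^\pm\equiv\tau_k^\pm$ modulo $M\mathcal O$. Since $M$ belongs to $\nu_k\mathcal O$, and hence to $\mathfrak a_k^\pm$, the numbers $\nu_\ell$ and $\tau_\ell^\pm$ belong to $\mathfrak a_k^\pm$. In other words, $\mathfrak a_k^\pm$ divides $\mathfrak a_\ell^\pm$.

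By Lemma 4, $f(n_\ell)$ therefore divides the product of the four positive integers
$$
N\mathfrak a_k^+,\qquad N\mathfrak a_k^-,\qquad 
\frac{N\mathfrak a_\ell^+}{N\mathfrak a_k^+},\qquad 
\frac{N\mathfrak a_\ell^-}{N\mathfrak a_k^-}.
$$
By (3.5), the first two are $\asymp M^{1/2}$ and the last two are $\asymp n_\ell^{d/2}M^{-1/2}$. In view of (4.1), we conclude that
$$
P(f(n_\ell))\ll n_\ell^{d/2}(\log n_\ell)^{-1/2}.
$$
Letting $k$ tend to infinity, we get infinitely many solutions of (2.1).

Assume now that $f$ is reducible, and let $d'$ be the largest degree of an irreducible factor $g\in\mathbf Z[X]$ of $f$. If $d'<d/2$, then (2.1) holds for all large $n$. Three cases remain.

If $d'=4$ and $d=5$, we apply the irreducible case to $g$. The cofactor is linear, so $P(f(n))\ll n^2$ for infinitely many $n$.

If $d'=3$, we apply Theorem S to $g$. Both $\sigma_3$ and the degree $d-3$ of the cofactor are less than $d/2$, and (2.1) follows.

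If $d'=2$ and $d=4$, we take $n=m+|f(m)|$, where $m$ is a large integer. For each quadratic factor $g$ of $f$, the integer $g(n)\asymp n^2$ is divisible by $g(m)\asymp n^{1/2}$. Hence $P(f(n))\ll n^{3/2}$.

This proves the theorem. ∎

## 5. Proof of Theorem 2

Let $k$ be large and set
$$
m_k=\gcd\bigl(f(n_k),\,N\mathfrak a_k^+\bigr).
$$
By Lemma 4, the quotient $f(n_k)/m_k$ divides $N\mathfrak a_k^-$, so that $m_k$ and $|f(n_k)|/m_k$ are both $\ll n_k^{d/2}$. Their product is $\asymp n_k^d$, and hence $m_k$ satisfies (2.2) with $n=n_k$. By (3.3), the number of indices $k$ with $0<n_k\le x$ is $\gg\log x$ for large $x$, and these $n_k$ are distinct from some index on. ∎
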